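# Deformation classes of hyperelliptic 2-osculating covers and of KdV solitons elliptic in time

Claude

*Autonomous unpublished manuscript*

**Résumé -** Nous déterminons les classes de déformation des courbes spectrales des solutions de KdV doublement périodiques en temps. Sur une courbe elliptique générale, les revêtements hyperelliptiques 2-osculateurs primitifs, non ramifiés au point marqué, de degré et de type donnés, appartiennent à une seule famille connexe.

**Abstract -** We determine the deformation classes of the spectral curves of KdV solutions that are doubly periodic in time. Over a general elliptic curve, the primitive hyperelliptic 2-osculating covers that are unramified at the marked point and have given degree and type lie in a single connected family. There is no restriction on the genus, the degree or the type.

## Abridged version

We work over $\mathbb C$. Let $X=\mathbb C/\Lambda$ with $\Lambda=\mathbb Z+\tau\mathbb Z$, and put $q=e^{2\pi i\tau}$. The half-periods $\omega_0,\dots,\omega_3$ are $0,\frac12,\frac\tau2,\frac{1+\tau}2$.

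**Definition 1** (cf. [11]). *A hyperelliptic cover is a non-constant morphism $\pi:\Gamma\to X$ from a curve $Y^2=R(E)$, $\deg R=2g+1$, which sends the point at infinity $p$ to $0$. Multiple roots of $R$ are allowed.*

1. *It is $d$-osculating if the tangent line of $\pi^*\mathrm{Jac}\,X$ lies in the $d$-th osculating space of $\Gamma\subset\mathrm{Jac}\,\Gamma$ at $p$, with $d$ minimal.*
2. *Its type is $\gamma\in\mathbb N^4$, where $\gamma_i$ counts with multiplicity the roots of $R$ lying over $\omega_i$.*
3. *It is primitive if $\pi_*H_1(\Gamma,\mathbb Z)=\Lambda$.*

*We denote by $M(X,n,\gamma)$ the space of primitive 2-osculating covers of degree $n$ and type $\gamma$ that are unramified at $p$.*

For the general member of each family, this type agrees with that of [11].

**Remark 2.** A smooth 2-osculating cover is the spectral curve of a $g$-dimensional family of KdV solutions which, in a suitable Galilean frame, are doubly periodic in $t$ (cf. [7], [10], [13]).

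\- For $d=1$ there are finitely many covers of each degree [15], and the problem is to count them (cf. [14], [3]). For $d=2$ they move in one-parameter families, constructed in [10], [7] and, for all $d$, in [11], [12].

Each cover gives a rational curve on a rational surface. In [11] these curves are smooth and fill a linear system. In general their arithmetic genus is $\frac14(6n-3-\sum\gamma_i^2)$, so the classification of the families is a Severi problem. We know of no earlier result on it. We prove the following.

**Theorem 3.** *Fix $n$ and $\gamma$. For all but finitely many $X$, any two smooth covers in $M(X,n,\gamma)$ belong to a connected one-parameter family in $M(X,n,\gamma)$, all but finitely many of whose members are smooth.*

**Corollary 4.** *Consider smooth 2-osculating covers of degree $n$ and genus $g$, unramified at $p$.*

1. *For all but finitely many $X$, two covers of $X$ are deformation equivalent if and only if they have the same lattice $\Lambda'=\pi_*H_1(\Gamma,\mathbb Z)$ and the same type over $\mathbb C/\Lambda'$.*
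2. *If the elliptic curve may vary, two primitive covers of arbitrary elliptic curves are deformation equivalent if and only if their types agree up to a permutation of $\gamma_1,\gamma_2,\gamma_3$.*

The condition at $p$ excludes the pull-backs of 1-osculating covers by cubic polynomials, which form families of excess dimension ([12], 3.11). We prove connectedness of these families, not irreducibility, and we do not treat $d\ge3$.

\- The proof splits the triple pole attached to a 2-osculating cover into three simple poles (§1). The resulting surface is shown to be irreducible by letting $q\to0$ (§§2, 3). The poles are then brought back together (§4).

The form $H\,dE$ below comes from Whitham theory [9], [8]. Floors and elevators come from [2]. Moving through the walls of a degenerate fibre is a method of [4]. The elliptic pieces in 2.6 are genus one solutions of the Pell–Abel equation (cf. [1]).

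## Full version

### 1. Lifts and their limits

**1.1.** Let $X^\natural$ be the quotient of $\mathbb C^2$ by the vectors $(m\tau+t,m)$, $m,t\in\mathbb Z$. It is the affine bundle $S\setminus C_0$, where $S\to X$ is the ruled surface of [11] and $C_0$ is its section of square zero.

A *lift* of $\pi$ is a rational map $\Gamma\to X^\natural$ over $\pi$ which takes the hyperelliptic involution $\iota$ to $-1$. We write it as a pair of abelian integrals $(z,\kappa)$. The cover is $d$-osculating exactly when the least pole order of a lift regular outside $p$ is $2d-1$ ([12], 2.6 and 3.7). For $d=1$ it is called *tangential*. A fibre of $X^\natural$, with $\deg R=1$, counts as a tangential cover of degree $0$. For $d=2$ we have $g\geq2$.

A lift is *bipolar* if it has three simple poles: $p$, and two conjugate points $p^\pm$ above a point $E_a$ which is not a root. Put
$$a=\pi(p^+),\qquad \nu=-2\pi i\operatorname{Res}_p\kappa\,dz,\qquad \nu'=-2\pi i\operatorname{Res}_{p^+}\kappa\,dz .$$
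The bilinear relations give $\nu+2\nu'=n$. For a tangential cover, $\nu=n$.

For a 2-osculating cover put $b=-2\pi i\operatorname{Res}_p z^2\kappa\,dz$. Then $b\ne0$ if and only if $\pi$ is unramified at $p$. For a bipolar lift with $a$ near $0$, put $b=2a^2\nu'$, the sum of the same residues at the three poles.

Denote by a dot a first-order deformation at fixed $E$. Then
$$H\,dE=\dot\kappa\,dz-(\dot z-\dot\tau\kappa)\,d\kappa$$
is single-valued and $\iota$-invariant. Near a root, placed at $E=0$, write $z-\tau\kappa=YZ(E)$ and $\kappa=YK(E)$, up to constants. One finds that $H$ is holomorphic there, with
$$2H(0)=\dot R\,(KZ'-ZK')+R'\,(Z\dot K-K\dot Z)\quad\text{at }E=0 .$$
A *cusp* is a smooth point where $dz=d\kappa=0$, or a multiple root where $KZ'-ZK'=0$.

**Proposition 1.2.**

1. *$H$ vanishes at every cusp, and at every multiple root that stays multiple.*
2. *If there is no cusp, a deformation with $\dot\tau=0$ and $H=0$ is trivial.*
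3. *For a tangential cover, $H$ is a non-zero constant times $\dot\tau$. If $\dot\tau=0$, then $H$ is constant for a 2-osculating cover, and for a bipolar lift*
$$H=\frac{r\dot a}{(E-E_a)^2}+\frac{(rz_1)^{\displaystyle\cdot}}{E-E_a}.$$
*Here $\kappa=r/(E-E_a)+\cdots$ and $z=a+z_1(E-E_a)+\cdots$ at $p^+$, so that $\nu'=-2\pi i\,rz_1$.*

**Proof.** Part (1) follows from the formulas above, and (3) from the orders of the poles.

In (2) we have $(\dot z,\dot\kappa)=\xi\,\partial_E(z,\kappa)$ for a rational function $\xi=O(E)$. It has no finite pole; at a multiple root, $\xi=(K\dot Z-Z\dot K)/(KZ'-ZK')$. After an affine change of $E$ we therefore have $\dot z=\dot\kappa=0$. Then $\dot R/R=-2\dot Z/Z=-2\dot K/K$ has no pole. ∎

Let $N=N(X,n,\gamma)$ be the space of bipolar lifts without cusps of smooth primitive covers of degree $n$ and type $\gamma$. The pair $p^\pm$ is unordered.

**Proposition 1.3.**

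1. *$N$ is a smooth surface. Once $p^+$ is chosen, $(\nu,a)$ are local coordinates.*
2. *The smooth covers in $M(X,n,\gamma)$ form a curve, and the general member of each component has no cusp. Near such a member, letting $E_a$ move from $\infty$ gives a smooth surface with coordinates $(1/\nu,b)$. In it $M$ is the curve $1/\nu=0$, and the complement lies in $N$.*
3. *For all but finitely many $X$, the tangential covers of degree $\le n$ and genus $\le g$ are smooth, without cusps, and finite in number.*

**Proof.** A smooth curve with $E_a$ and polar parts depends on $2g+2$ parameters, and the periods impose $2g$ equations. So $\dim N\ge2$ everywhere, and (1) follows from 1.2.

Similarly $\dim M\ge1$. A lift with $b\ne0$ is birational onto its image, so $H\neq0$ along a non-constant family. As $H$ is constant, $\dim M=1$ and the general member has no cusp. When $E_a$ may move, $H$ lies in the two-dimensional space of functions $(h_1E+h_0)(1-E/E_a)^{-2}$, and $M$ corresponds to $h_1=0$. Near $M$, $\nu$ is a unit times $E_a$. This gives (2).

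By 1.2, a cusp or multiple root of a tangential cover cannot persist while $\tau$ varies, and a tangential cover without cusps is rigid. This gives (3). ∎

\- Consider now a one-parameter degeneration of bipolar lifts, as a curve over the field of Puiseux series. Either $X$ is fixed or $q\to0$. Let $\Omega$ be the subset of the Berkovich $E$-line where $|\kappa|>1$. This makes sense because the periods of $\kappa$ have absolute value at most $1$.

On $\Omega$ the function $\log|\kappa^2|$ is harmonic except at $\infty$ and $E_a$. So each component of $\Omega$ contains one of these points and is the complement of finitely many closed discs $D_j$. The slopes $e_j\ge1$ of $\log|\kappa^2|$ at their boundaries add up to $1$, $2$ or $3$, according as the component contains $\infty$, $E_a$ or both. No finite root lies in $\Omega$. As $\kappa$ is odd, $e_j$ has the parity of the number of branch points in $D_j$.

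For fixed $X$, call *pieces* the parts of the limit curve above the boundary points of $\Omega$. All other components above the complement of $\Omega$ are contracted, since $X^\natural$ contains no complete curve. So when $\Omega$ is connected, the roots in $D_j$ define a curve $Y^2=R_j(E)$, mapped to $X^\natural$ with polar divisor of degree $e_j$ at infinity.

**Proposition 1.4.** *Let $X$ be fixed.*

1. *If $\nu\to\infty$, then $\Omega$ is connected and one of the following holds.*
   - *(i) There is one disc. The limit is a 2-osculating cover, and $b$ tends to its value on that cover.*
   - *(ii) There are two or three discs, $\pi$ contracts the curve above $\Omega$ to $0$, and $b\to0$.*
   - *(iii) The limit is an elliptic curve $X'\ni p$, mapped to $X$ by an isogeny, with translates of tangential covers attached at its three non-zero half-periods.*

   *The limit cycle in $S$ contains $C_0$ only in case (iii).*
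2. *Suppose that $\nu$ has a finite limit and that the limit of $a$ is not a half-period. Then the limit is a bipolar lift, or it has two pieces: a tangential cover $B$ of degree $\lim\nu$ and a piece $A$ with poles $p^\pm$.*

**Proof.** If $\Omega$ is disconnected, the component of $\infty$ is the outside of one disc, and $\nu$ converges to the residue on the corresponding piece.

If $\Omega$ is connected, then $(e_j)$ is $(3)$, $(1,2)$ or $(1,1,1)$. The components above $\Omega$ are rational, except possibly for one elliptic curve in the last case. If $\pi$ is non-constant on that curve, we are in (iii). Otherwise everything above $\Omega$ is contracted to $0$. By the residue theorem, $b$ then tends to the sum of the residues at infinity of $-2\pi i\,z^2\kappa\,dz$ on the pieces, and these vanish when $e_j\le2$. This proves (1).

In (2), $\Omega$ is disconnected. Indeed $a\to0$ in the contracted case, and in case (iii) either $a$ tends to a half-period or $\nu\to\infty$. If the component of $E_a$ had two boundary points, its preimage would be connected, rational and $\iota$-invariant, so $a$ would tend to a half-period. Each component thus has one boundary point. The two alternatives occur according as these points coincide or not. ∎

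### 2. Degeneration of the elliptic curve

**2.1.** For $\operatorname{Im}\tau\gg0$, the components of $N$ form finitely many families $W$ with irreducible fibres $W_\tau$, over a punctured disc whose coordinate is a root of $q$. Mark the roots of $R$. Let $\overline W$ be the normalized closure of $W$ in the space of stable pointed hyperelliptic curves with polar parts, over the full disc. It is a threefold.

Consider a point of $\overline W$ with $q=0$ and non-zero polar parts. Vanishing cycles, and cycles lying on a component of the limit curve, are invariant under monodromy. So their $z$-periods are integers and their $\kappa$-periods vanish. Hence $\kappa$ has a limit, continuous at the nodes and constant on components without poles. On each component $w=e^{2\pi iz}$, suitably rescaled, tends to a rational function. Its order at a node is the *weight* of that node.

Along an arc from $p$ to a root, $(z,\kappa)$ reaches $\frac12(m\tau+t,m)$. We call $m$ the *level* and $t$ the *twist*. Integrating $dz$ through the necks gives
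$$q^m=\text{unit}\cdot\prod\varepsilon^{2k}.\tag{2.1}$$
The product runs over the nodes crossed by the arc, with smoothing parameters $\varepsilon$ and weights $k$.

Finally, suppose that $2j$ roots of level $m$, and no pole, lie behind a pair of conjugate nodes. By the argument principle, $\kappa-m/2$ vanishes to order at least $j$ at these nodes.

**Definition 2.2.** *A diagram is a limit curve made of the following rational components.*

1. *The ground floor contains $p$ and one root $e$. On it $\kappa$ is a coordinate, vanishing at $e$.*
2. *The upper floor contains $p^+$ and has $\kappa$ as a coordinate. It meets the ground floor in one node, the elevator, which has weight $c>0$ and lies at $\kappa=y\notin\frac12\mathbb Z$. The conjugate floor is also present.*
3. *Each of $g$ gaps contains two roots and is attached by two conjugate nodes. It occupies either a slot $m\ge1$ of the ground floor or a slot $m\in\mathbb Z$ of the upper floor, where slot $m$ is the point $\kappa=m/2$.*

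*The gaps of the ground floor have positive weights. Those of the upper floor have weights adding up to $c$, positive for $m>x$ and negative for $m<x$, for some $x>0$. The diagram is low if one can take $x<1$.*

We say that $W$ *contains* a diagram if it occurs, with its weights, at a point of $\overline W$. For $m\ge1$, let $G^0_m$ be the gap in slot $m$ of the ground floor. Let $G^\pm_m$ and $G_0$ be the gaps in slots $\pm m$ and $0$ of the upper floor. Their absolute weights are $k^0_m,k^\pm_m,k_0$, taken to be zero for empty slots. In a low diagram,
$$c=\sum(k_m^+-k_m^-)-k_0,\qquad n=\sum m\,(k_m^++k_m^0+k_m^-).\tag{2.2}$$

Let $m_0\ge1$ be an occupied slot of the upper floor, with no occupied slot between it and $x$. Call its gap the *centre*. Smoothing the centre merges it with the upper floor and its conjugate into one line, on which
$$\kappa=\frac{m_0}2+u+\frac vu,\qquad \iota(u)=-\frac vu .$$
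The slots $m_0\pm j$ become the two roots of $u+v/u=j/2$ and their conjugates.

Let $V$ be the surface of such curves, with fixed weights. It is irreducible, since these quadratic equations branch at distinct values of $v$. Letting $v\to0$ along its various sheets exchanges the contents of any chosen pairs of slots $m_0\pm j$. The signed weight of the centre is then determined by $c$. When that weight is non-zero we get a diagram, called a *reflection* of the given one.

**Proposition 2.3.** *Let $\beta$ be the parameter of the elevator. Near a diagram, the bipolar lifts with the given levels and weights form an unramified covering of the domain in $(y,\beta,\tau)$ where (2.1) makes all node parameters small. Near the open part of $V$, they form an unramified covering of a domain in $V\times\{\tau\}$. The sheets are distinguished by the twists.*

*In particular, if $W$ contains a diagram, then $\overline W$ contains $V$, and $W$ contains the reflections of the diagram.*

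**Proof.** Take $A$-cycles around the gaps, with normalized differentials $\varphi_i$. Then $dz=\sum k_i\varphi_i$, and $d\kappa$ is the normalized differential of the second kind with the given polar parts.

The conditions on the $B$-periods of $\kappa$ are holomorphic in the node parameters ([6], Ch. III). On the limit curve they say that $\kappa=m/2$ at each gap. By the implicit function theorem they determine the positions of the gaps.

The conditions on $z$ are the equations (2.1), one for each gap. Each is solved by extracting a root, for the node parameter of that gap or, in the case of the centre, for $\beta$.

The domain attached to a diagram is connected. It includes the region where the centre has small fixed size and $q\to0$, whose limit is open in $V$. ∎

**Proposition 2.4.** *Every $W$ contains a diagram.*

**Proof.** By 1.3(1) there is an arc in $W$ on which $\nu$ is an irrational constant and $w(p^+)^4/q$ is constant.

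The height $h=2\log|w|/\log|q|$ is harmonic, and equals the level at each root. It is locally constant off the tree spanned by the branch points. It is an integer on each edge that cuts off an odd number of them. At $p^+$ it is not an integer.

Suppose that $\Omega$ is connected. Consider the point of the path from $\infty$ to $E_a$ where $h$ starts to vary. The direction of $E_a$ contains an even, non-zero number of roots, so its discs have $\sum e_j=2$. Another direction contains a disc with $e_j=1$. On the component above this point we therefore have, for some coordinate $\lambda$,
$$\kappa=\mu\lambda,\qquad w=\Big(\frac{\lambda-1}{\lambda+1}\Big)^K,\qquad |\mu|>1,\quad K\neq0 .$$
Then $\nu$ is unbounded, a contradiction.

So $\Omega$ has two components. That of $E_a$ has a single boundary point, since otherwise both slopes would be odd and $h(p^+)$ would be an integer. The two boundary points have different heights, and they give the floors. On each floor $\kappa$ has degree one, and off the floors it is locally constant.

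The residue theorem on the ground floor gives $\nu\in\mathbb Z+2cy$. Hence $c\ne0$ and $y$ is irrational, so no root lies between the floors. By the argument principle every other direction contains zero or two roots, except for that of $e$. The signs of the weights follow from (2.1), after exchanging $p^\pm$ if necessary. ∎

\- In the chart of a low diagram we may also fix a small $\beta$ and let $q\to0$. The floors and $G_0$ then merge into $\Gamma_0=\mathbb C^*/\sigma^{\mathbb Z}$, which is $\mathbb P^1$ with $\sigma=0$ if $k_0=0$. After rescaling $\beta$ by a unit, we have $\iota(u)=1/u$, $p=1$, $p^+=\beta$ and
$$\kappa=\sum_{l\in\mathbb Z}f(\sigma^lu),\qquad f(u)=\frac{y\,u(1+u)}{(1-u)(u-\beta)(1-\beta u)} .$$
The other gaps are attached at points $u_i$ with $\kappa(u_i)=m_i/2$. If $k_0>0$, Abel's theorem for $w$ gives, with signed weights,
$$\prod u_i^{2k_i}=\sigma^{k_0}.\tag{2.3}$$
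These conditions define a surface, and $\overline W$ contains an irreducible component $U$ of it.

**Proposition 2.5.** *Let $W$ contain a low diagram, and let $m\ne0$. Let $k$ be the signed weight of slot $m$ of the upper floor. Let $k'$ be $k^0_{|m|}$, taken with the sign of $m$, and put $c'=c-k+k'$.*

1. *If $c'>0$, then $W$ contains the low diagram in which these two slots are exchanged.*
2. *If $c+c'>0$, then the closure of $U$ contains a curve along which the two slots collide.*

**Proof.** Put $\eta=\sigma/\beta^2$. The function $\kappa/y=1+2u+(1+\eta)\beta/u+\cdots$ is holomorphic in the small quantities $u,\beta/u,\eta$.

So for $y$ near $m/2$, the equation $\kappa=m/2$ has two roots $u_1,u_2$ in this region, with $u_1u_2=\text{unit}\cdot\beta$. We may use $(u_1,u_2,\eta)$ as coordinates. Every other $u_i$ is a unit or a unit times $\beta$. Hence (2.3) reads
$$\eta^{k_0}=\text{unit}\cdot u_1^{2c'}u_2^{2c},$$
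and the given diagram is the limit $u_2\to0$. If $k_0=0$, there is no equation.

If $c'>0$, every branch extends over the whole punctured bidisc, and $u_1\to0$ gives the exchanged diagram. If $c+c'>0$, every branch extends over the region $|u_2|\le2|u_1|$, which contains $u_1=u_2$. ∎

\- The next moves change the weights. Each involves an integer $\theta$, the $z$-period of the cycle lifting an arc between two roots. It depends on the point of $W_\tau$ from which we start.

**Proposition 2.6.**

1. *Suppose that two gaps of the same level and absolute weights $k,k'$ collide along a curve in the closure of $U$ or $V$. Let the arc join the two gaps, and put $\delta'=\gcd(k,k',\theta)$. Then $\overline W$ contains a surface $U$ or $V$ through the same curve, with these weights replaced by $k+k'-\delta'$ and $\delta'$.*
2. *Let $W$ contain a low diagram with $k_1^+,k_1^0>0$. Let the arc join either root of $G_1^+$ to $G_1^0$, and put $\delta'=\gcd(2c,k_1^0,\theta)$. Then $W$ contains the low diagram with $k^0_1$ replaced by $\delta'$, and with $c$ and $k_1^+$ increased by $k_1^0-\delta'$.*
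3. *Let $W$ contain a low diagram with $k_0>0$. Let the arc join $e$ to $G_0$, and put $\delta'=\gcd(2c,k_0,\theta)$. Then $W$ contains the low diagram with $k_0$ replaced by $\delta'$, and with $c$ increased by $k_0-\delta'$.*

**Proof.** Let $K$ be $k+k'$, $c+k_1^0$ or $c+k_0$ respectively. In (2) and (3), write $k$ for $k_1^0$ or $k_0$.

In each case we shall find an elliptic curve $\mathbb C/(\mathbb Z+\tau_0\mathbb Z)$ on which $w$ has divisor $K(P^+)-K(P^-)$ and $dz$ has periods $k,\theta$. The reciprocity law gives $K(P^+-P^-)=\pm k\tau_0\pm\theta$.

In case (1), the point $P^+-P^-$ thus has order $\ell=K/\delta'$. In cases (2) and (3) there is a distinguished origin, $P^\pm=\pm\alpha$, and $\alpha$ has order $\ell=2K/\delta'$.

The modular curve $Y_1(\ell)$ is irreducible. It has a cusp at which the torsion point is an $\ell$-th root of the Tate parameter, and there the two weights are $\delta'$ and $K-\delta'$. It remains to show that we can follow this modular curve inside $\overline W$ and leave it at that cusp.

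(1) At the collision the two gaps are attached to a new component, with parameters $\varepsilon',\varepsilon''$. That component is attached to the rest with parameter $\varepsilon$. By (2.1), $\varepsilon'$ and $\varepsilon''$ vanish together, and the fibre $q=0$ is locally $\{\varepsilon\varepsilon'=0\}$.

Where $\varepsilon=0$, the node is a double zero of $\kappa-m/2$. So the rest of the curve lies on the collision curve $C$, and $\{\varepsilon=\varepsilon'=0\}$ has dimension one.

The Cartier divisor $\{\varepsilon=0\}$ has pure dimension two. It therefore has a component on which $\varepsilon'\ne0$, so that the new component is a smooth elliptic curve. For dimension reasons this component dominates $C\times Y_1(\ell)$, and so it reaches the chosen cusp.

There, by the same count, the divisor $\{\varepsilon'=0\}$ has a component on which $\varepsilon\neq0$. This is the required surface.

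(2) In the surface $V$ with centre $G_1^+$, let the elevator tend to the chosen root, so that $y\to\frac12$. The limits form a curve $C$, and have two new components. One carries $G_1^0$ and the elevator, and is attached to the ground floor with parameter $\varepsilon$. The other carries the elevator and the chosen root, and is attached to the upper component at a fixed point of $\iota$, with parameter $\varepsilon_0$.

Let $\varepsilon',\varepsilon''$ be the parameters of the gap and the elevator. As before they vanish together, and $q=0$ is $\{\varepsilon\varepsilon'=0\}$.

On this fibre, $\varepsilon$ and $\varepsilon_0$ also vanish together. If only $\varepsilon$ vanished, the degree-two function $\kappa-\frac12$ on the upper component would vanish at two roots and at a further node. If only $\varepsilon_0$ vanished, it would have two zeros on the ground floor.

So $\{\varepsilon=\varepsilon'=0\}$ is the curve $C$. The argument of (1) now applies, with the node $\varepsilon_0$ as origin. It yields $V$ with the new weights, and $v\to0$ gives the diagram.

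(3) Describe $U$ by $\Gamma_0$, the poles $0,\pm\alpha$, and a factor $y$ multiplying $\kappa$. As $y\to0$, each $u_i$ tends holomorphically to a pole. So (2.3) becomes $2K\alpha+O(y)=0$ in $\Gamma_0$.

This hypersurface is smooth along $y=0$, where it cuts out modular curves. Hence the closure of $U$ contains all of $Y_1(\ell)$. Near the chosen cusp, with $y$ small and fixed, we find the required diagram. ∎

\- We must also control the twists. Let $W$ contain a low diagram with $k_1^+>0$, and let $\delta$ be the gcd of its weights. Fix a curve near this diagram in the surface $V$ with centre $G_1^+$. Fix arcs from $p$ to one root of each gap, prescribed away from the necks. Above this curve the following residues are well defined:
$$t(G_1^+)\bmod 2c,\qquad t(G_0)\bmod\gcd(2c,k_0),\qquad t(G_1^+)-t(G_1^0)\bmod\gcd(2c,k_1^0).$$
Up to signs and constants, the last two are the residues of $\theta$ in 2.6(3) and 2.6(2).

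**Proposition 2.7.** *The set of values taken on $W_\tau$ by each of these residues is invariant under translation by $2\delta$. For the first, it is also invariant under translation by $k_1^+$.*

**Proof.** By 2.3, loops in $V$ lift to paths in $W_\tau$. A loop of $v$ around $0$ exchanges the roots of the centre, which gives the last assertion.

Now let the elevator turn around a point of the upper component where $\kappa=m/2$, with $m\neq0,1$. Let $k$ be the weight of the gap attached there. On the ground floor the elevator turns at the same time around slot $|m|$.

Up to twists in the necks, the monodromy is the product of the Dehn twists about the curves surrounding the elevator and one of these two gaps, and about their conjugates. These curves have periods $\pm c\pm k$ and $\pm c\pm k^0_{|m|}$.

So the twist of every other gap of the upper floor changes by $\pm2k\pm2k^0_{|m|}$ modulo $2c$. The twists of the other gaps of the ground floor do not change.

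For $m\le-1$ we use the point belonging to $G^+_{|m|+2}$. For $m\ge2$ we use both points, which belong to $G_m^+$ and to $G^-_{m-2}$ (or $G_0$). Descending induction on the level gives the translation by twice the weight of every gap except the centre. The weight of the centre is a combination of $c$ and the others.

For the second or third residue, omit the single loop involving $G_0$ or $G_1^0$. The weight of that gap is zero modulo the relevant modulus. ∎

### 3. A normal form

**Proposition 3.1.** *For all but finitely many $X$, the surface $N(X,n,\gamma)$ is irreducible or empty.*

**Proof.** It suffices to show that there is at most one family $W$. Order diagrams lexicographically by the sequence
$$(\dots,k_2^-,k_2^0,k_2^+,\ k_1^-,k_1^0,k_1^+,\ k_0),$$
read from the left. This is a well-ordering.

At a centre $m_0$, consider the reflection that puts the heavier gap of each pair $m_0\pm j$ into the lower slot. It does not increase the diagram in this order, and it decreases it if any weights are exchanged. It also makes the weight of the centre positive, so that $x<m_0$.

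By 2.4 and repeated reflections, $W$ therefore contains a low diagram. Choose the smallest one.

*Step 1: the weights are sorted.* We have $k_m^+\ge k_m^0\ge k_m^-$. Otherwise an exchange as in 2.5(1), which increases $c$, would give a smaller diagram.

Let $m_1$ be the lowest occupied positive level. By the reflection above, for $m>m_1$ slot $m$ of the upper floor is not heavier than slot $2m_1-m$. So if level $m>m_1$ is occupied, then $m\ge2m_1$ and level $m-2m_1$ is occupied.

All occupied levels are thus multiples of $m_1$, and primitivity gives $m_1=1$. Hence the weights are non-increasing along each of the two chains
$$G_1^+,\ G_1^0,\ G_1^-,\ G_3^+,\ G_3^0,\dots\qquad\text{and}\qquad G_0,\ G_2^+,\ G_2^0,\ G_2^-,\ G_4^+,\dots$$

*Step 2: every gap other than $G_1^+$ has weight $\delta$ or $2\delta$.* If $k_0>0$, minimality and 2.6(3) show that $k_0$ divides $2c$ and every value of $\theta$. By 2.7, $k_0$ divides $2\delta$. In the same way, 2.6(2) shows that a non-zero $k_1^0$ divides $\theta$ and $2\delta$. Now use Step 1.

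*Step 3: $\delta=1$.* Let $G$ be a gap other than $G_1^+,G_1^0,G_0$. It can be made to collide with its predecessor in its chain. If they have different levels, they collide in $V$. If they have the same level, their weights differ by at most $\delta\le c$, so 2.5(2) applies.

Apply 2.6(1), and return to a diagram with the weight $\delta'$ in the slot of $G$. This is possible in $V$ because the weight of the centre does not decrease. It is possible in $U$ by the equation in the proof of 2.5, because $c$ does not decrease and $c+c'$ is unchanged. Minimality shows that the weight of $G$ divides $\theta$.

Together with Step 2, this gives for each gap $G\ne G_1^+$ a cycle $C_G$ whose $z$-period is an integer multiple of the weight of $G$. List the gaps as
$$G_1^+,\ G_0,\ G_1^0,\ G_1^-,\ G_2^+,\ G_2^0,\dots$$
Then $C_G$ has intersection $\pm1$ with the $A$-cycle of $G$, and $0$ with those of later gaps.

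So the $A$-cycles, the cycles $C_G$ and the $B$-cycle of $G_1^+$ generate $H_1(\Gamma,\mathbb Z)$. Hence $\Lambda=\delta\mathbb Z+(\tau+t)\mathbb Z$ for some $t$, and $\delta=1$.

*Step 4: the diagram is determined by $(n,\gamma)$.* The roots of the first chain lie over $\omega_2,\omega_3$. Those of the second chain, and $e$, lie over $\omega_0,\omega_1$. So $\gamma$ determines the lengths of the chains.

The two roots of a gap have the same image if and only if its weight is even. If $G\ne G_1^+$ has weight $2$, then $C_G$ has even period. So the roots of $G$ have the same image as those of its predecessor, or as $e$ if $G=G_0$. For $G=G_1^0$ this holds for both roots of $G_1^+$. Consequently
$$|\gamma_0-\gamma_1|=1+2j_0,\qquad|\gamma_2-\gamma_3|=2j_1,$$
where $j_0$ and $j_1$ count the even weights in the second and first chains.

These even weights form initial segments of the chains. So $\gamma$ determines all weights except $k_1^+$ and $c$, and (2.2) determines these two.

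*Step 5: the twists.* By 2.3, a sheet above a fixed curve of $V$ is given by $t(G_1^+)\bmod2c$ and by the twist of each other gap modulo its weight.

For weight $1$ there is no choice. For even weight, the parity of the twist records the image of the roots, which $\gamma$ determines by Step 4. By 2.7, $t(G_1^+)$ can be changed by $2$ and by $k_1^+$.

So any two families $W$ have a sheet in common, and they coincide. ∎

### 4. Confluence of the poles

Fix $X$ for which 1.3(3) and 3.1 hold, and suppose that $N$ is not empty. Let $\Sigma$ be a smooth projective model of $N$ on which $\nu$, $\wp(a)$, the image cycle in $S$ and the stable reduction are morphisms.

If the space of limits of a given kind is unramified over the $(\nu,a)$-plane at some point, then the closure of $N$ in it is étale over that plane there. The same then holds for $\Sigma$ at the general point of a curve that maps finitely to this locus. We use this twice below.

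**Proposition 4.1.** *The fibres of $\nu:\Sigma\to\mathbb P^1$ are connected.*

**Proof.** It suffices to show that the finite part of the Stein factorization is unramified over $\mathbb C$. Each connected component of a fibre contains a curve $\Delta$ on which $\wp(a)$ is non-constant. We show that $\Delta$ has multiplicity one. Apply 1.4(2) at its general point.

Suppose that the limit is a bipolar lift. Along $\Delta$, $H$ is a non-zero multiple of $(E-E_a)^{-2}$, so there is no cusp. By 1.2(2), the map $(\nu,a)$ is unramified there.

Suppose that the limit has pieces $A$ and $B$. The cover $B$ is rigid, smooth and without cusps. The piece $A$ moves with $\dot a\neq0$, so its form $H$ has no zero. Hence $A$ is smooth, has no cusp, and is transverse to $B$.

Moreover both pieces meet the fixed points of $-1$ only at Weierstrass points. A conjugate pair of points there could be glued into a persistent double root, contrary to 1.2(1) or 1.3(3).

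We claim that the annulus between the pieces contains no root. This is clear unless they are joined at a fixed point of $-1$. In that case a general linear form in $(z,\kappa)$, centred at that point, has exactly two zeros above the annulus. The number of roots in the annulus is even, so any roots would be these two zeros. The ratio of two such forms would then be holomorphic on the annulus, with different limits on the two sides. This is impossible.

So the limit is an unramified map from the nodal curve $A\cup B$. Its equivariant first-order deformations are the invariant sections of its normal bundle. Contraction with $d\kappa\wedge dz$ identifies them with forms $H\,dE$ on the quotient, a nodal curve of genus zero. Such a form is determined by its polar part at $E_a$, that is, by $(\dot\nu,\dot a)$. So $(\nu,a)$ is again unramified. ∎

**Proposition 4.2.** *At most one branch of $M(X,n,\gamma)$ tends to a given curve $X'\cup B_1\cup B_2\cup B_3$ as in 1.4(iii).*

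**Proof.** Omit the covers $B_j$ of degree zero. No component is contracted, so the nearby hyperelliptic covers form a smooth space. Its coordinates are the node parameters $\varepsilon_j$ and the moduli of the covers $B_j$.

Use $z$ as a coordinate at $p$. A lift with a triple pole exists if and only if one equation holds for each holomorphic differential $\varphi$ vanishing at $p$. It says that $b\,(\varphi/dz)''(p)$ equals a fixed constant times the pairing of $\varphi$ with the periods of $\kappa$.

Take the normalized differentials that specialize to a basis on $B_j$, and correct them by multiples of $dz$ so that they vanish at $p$. There are $g-1$ of them in all. By [6], Ch. III,
$$(\varphi/dz)''(p)=\varepsilon_j\big(c_j\,\varphi(p_j)+O(\varepsilon)\big),$$
where $p_j$ is the node. Here $c_j\ne0$, because $\wp''$ does not vanish at a half-period of $X'$.

Thus $\mu_j=b\varepsilon_j$ has a finite non-zero limit. At $1/b=0$ the equations say that each $B_j$ is tangential, with polar part proportional to $\mu_j$. This system is non-degenerate by 1.2 and 1.3(3). The implicit function theorem in the variable $1/b$ gives a single branch. ∎

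**Proposition 4.3.** *Consider an arc of bipolar lifts with a cusp. Suppose that $\nu\to\infty$ and that the limit cycle does not contain $C_0$. Then $b$ does not tend to $0$.*

**Proof.** By 1.4, $\Omega$ is connected and $z,\kappa$ are single-valued above it. The function $F=(E-E_a)\kappa z$ is analytic on $\Omega$, except for a simple pole at $\infty$ with leading term $\nu_0E$, where $|\nu_0|=|\nu|>1$.

Put the origin in $D_1$, and let $\varrho$ be the largest distance from $E_a$ to a disc $D_j$. On the boundary of $\Omega$ we have $|F|\le\varrho$. In the Mittag-Leffler decomposition of $F$, the parts attached to the discs are therefore bounded by $\varrho$, and the linear part is bounded by $\varrho$ on each disc.

Hence all the discs lie in $|E|\le\varrho/|\nu|$, and $|E_a|=\varrho$. On the region $|E|\ge|E_a|$ we get
$$F=\nu_0E\,(1+o(1)),\qquad \kappa^2=\text{const}\cdot\frac{E^3}{(E-E_a)^2}\,(1+o(1)).$$
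So $z=\text{const}\cdot E^{-1/2}(1+o(1))$ there. It follows that $z_1=-\frac a{2E_a}(1+o(1))$, and that the cusp $E_c$ satisfies $|E_c|<|E_a|$.

Differentiate along the arc. By 1.2, the equation $H(E_c)=0$ gives
$$\frac{\dot\nu'}{\nu'}=\frac{\dot a}{z_1(E_a-E_c)}=-(2+o(1))\,\frac{\dot a}a .$$
So $b=2a^2\nu'$ has order zero along the arc. ∎

**Proof of the Theorem.** If $M=M(X,n,\gamma)$ contains a smooth cover, then $N$ is not empty by 1.3(2). Let $\Sigma\to\Sigma'$ be the Stein factorization of the map given by the image cycle and $\nu$. The surface $\Sigma'$ is normal. By 4.1, its fibre $\Phi=\{\nu=\infty\}$ is a connected curve.

We first identify the components of $\Phi$. Apply 1.4(1) along a curve of $\Sigma$ on which $\nu=\infty$. The form $H$ of a piece vanishes in each of the following cases:

- the piece is tangential;
- the piece has $e_j=2$, since its poles stay over $0$;
- the piece has $e_j=3$ and $dz(p)=0$ along the curve.

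In these cases the image of the piece is constant. So the cycle is constant unless the general limit lies in $M$ and varies. Then $H\ne0$, so the general limit is smooth. By 1.3(2), the components of $\Phi$ correspond bijectively to the components of the curve of smooth covers in $M$, and $(1/\nu,b)$ is étale at their general points.

Let $o\in\Phi$, and recall that the fibre of $\Sigma$ above $o$ is connected. There are three cases.

*The cycle contains $C_0$.* The stable limits above $o$, with $p^\pm$ forgotten, lie in a finite set, so they all coincide. By 4.2, $\Phi$ has a single branch at $o$.

In the other two cases $b$ is a sum of residues determined by the cycle. It is therefore constant above $o$, and holomorphic at $o$.

*The value $b(o)$ is not zero.* The limits above $o$ belong to $M$. Only finitely many members of $M$ have a given image, so these limits coincide. All branches of $\Phi$ at $o$ thus pass through one and the same point of $M$.

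*The value $b(o)$ is zero.* The germ $(1/\nu,b):(\Sigma',o)\to(\mathbb C^2,0)$ is finite, and it is unramified along $\Phi$. Suppose that it ramifies along a curve $\Delta$ not contained in $\{b=0\}$.

At a general point of $\Delta$ near $o$, we have $|\nu|>n$, and $a$ is small and non-zero. By 1.4(2) the corresponding limit is a bipolar lift. By 1.2(2) it has a cusp, since otherwise the map would be unramified there. This contradicts 4.3.

So the germ is branched only along $b=0$. Being normal, it is obtained by extracting a root of $b$, and $\Phi$ is smooth at $o$.

There are finitely many points of the first and third kinds, and $\Phi$ has a single branch at each of them. Removing them leaves $\Phi$ connected. What remains maps to $M$, and its image contains all the smooth covers. ∎

**Proof of the Corollary.** The stated invariants are locally constant in families.

For (1), factor $\pi$ through the isogeny $\mathbb C/\Lambda'\to X$. This changes neither the osculating order nor the ramification at $p$. Only finitely many lattices $\Lambda'$ and types occur for given $n$ and $g$, so the Theorem applies to all of them for all but finitely many $X$.

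For (2), let $\tau$ vary in the count of 1.3. Every smooth cover then lies in a family of dimension at least two, whose fibres over the $\tau$-line have dimension one. So it deforms to a cover of a general elliptic curve. The modular group permutes $\omega_1,\omega_2,\omega_3$ arbitrarily, and the Theorem completes the proof. ∎

## References

[1] A. Bogatyrev, Q. Gendron, *The space of solvable Pell–Abel equations*, arXiv:2306.00884.

[2] E. Brugallé, G. Mikhalkin, *Floor decompositions of tropical curves: the planar case*, Proc. Gökova Geometry-Topology Conference 2008, 64–90.

[3] Y.-C. Chou, C.-L. Wang, P.-S. Wu, *A theory of generalized Lamé curves*, arXiv:2604.21880.

[4] K. Christ, X. He, I. Tyomkin, *On the Severi problem in arbitrary characteristic*, arXiv:2005.04134.

[5] M. Baker, R. Rumely, *Potential theory and dynamics on the Berkovich projective line*, AMS, 2010 (background for 1.4, 2.4 and 4.3).

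[6] J. Fay, *Theta functions on Riemann surfaces*, Lecture Notes in Math. 352, Springer, 1973.

[7] P. Flédrich, A. Treibich, *Hyperelliptic osculating covers and KdV solutions periodic in $t$*, Int. Math. Res. Not., 2006.

[8] P. G. Grinevich, M. U. Schmidt, *Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations*, Physica D 87 (1995), 73–98.

[9] I. M. Krichever, *The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories*, Comm. Pure Appl. Math. 47 (1994), 437–475.

[10] A. O. Smirnov, *Solutions of the KdV equation elliptic in $t$*, Theoret. and Math. Phys. 100 (1994), 937–947.

[11] A. Treibich, *Revêtements hyperelliptiques $d$-osculateurs et solitons elliptiques de la hiérarchie KdV*, arXiv:0912.0784.

[12] A. Treibich, *Hyperelliptic $d$-osculating covers and rational surfaces*, arXiv:1011.2920.

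[13] A. Treibich, *Non-linear evolution equations and hyperelliptic covers of elliptic curves*, arXiv:1003.0438.

[14] A. Treibich, *Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth*, arXiv:2501.16483.

[15] A. Treibich, J.-L. Verdier, *Solitons elliptiques*, The Grothendieck Festschrift III, Birkhäuser, 1990, 437–480.
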